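\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\la}{la}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\title{The linear arboricity conjecture for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{linear forest} is a graph whose components are paths. In 1980, Akiyama, Exoo, and Harary conjectured that every graph of maximum degree $\Delta$ can be decomposed into $\lceil(\Delta+1)/2\rceil$ linear forests. We show that this holds for all large graphs whose maximum degree is linear in their order. In particular, we determine the linear arboricity of all such graphs when $\Delta$ is odd. The proof adapts the strategy by which Granet decomposed regular bipartite tournaments into Hamilton cycles.
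\end{abstract}

\maketitle

\section{Introduction}

How many linear forests does it take to cover the edges of a graph $G$? The answer is called the \emph{linear arboricity} of $G$ and is denoted by $\la(G)$. Clearly, $\la(G)\geq\lceil\Delta(G)/2\rceil$, and counting edges shows that a $\Delta$-regular graph with $\Delta\geq 1$ needs $\lceil(\Delta+1)/2\rceil$ linear forests. In 1980, Akiyama, Exoo, and Harary \cite{AEH} proposed that no graph needs more.

\begin{conjecture}[Linear arboricity conjecture]\label{conj}
Every graph $G$ satisfies $\la(G)\leq\lceil(\Delta(G)+1)/2\rceil$.
\end{conjecture}

In 1988, Alon \cite{Alon} showed that $\la(G)\leq\Delta/2+o(\Delta)$, where $\Delta=\Delta(G)$. After improvements by Alon and Spencer and by Ferber, Fox, and Jain (see \cite{FFJ}), Lang and Postle \cite{LP} reduced the error term to $O(\sqrt{\Delta}\log^4\Delta)$. In 2025, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDGHMM} obtained the error term $O(\log n)$ for graphs on $n$ vertices. The exact bound is known for several classes, such as planar graphs and binomial random graphs (see \cite{CDGHMM,DK}).

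\subsection{Dense graphs}

Glock, K\"uhn, and Osthus \cite{GKO} verified Conjecture~\ref{conj} for dense quasirandom graphs and, using \cite{CKLOT}, for large regular graphs of degree at least about $n/2$. Gao and Shan \cite{GS} verified it for large robust expanders of linear minimum degree, and hence for graphs of minimum degree at least $(1/2+o(1))n$. For general graphs with $\Delta=\Omega(n)$, the best bound we are aware of in the literature is that of \cite{CDGHMM}. We settle the dense case of the conjecture.

\begin{thm}\label{thm:main}
For every $\alpha>0$, there is $n_0\in\mathbb{N}$ such that every graph $G$ on $n\geq n_0$ vertices with maximum degree $\Delta\geq\alpha n$ satisfies $\la(G)\leq\lceil(\Delta+1)/2\rceil$. In particular, $\la(G)=(\Delta+1)/2$ if $\Delta$ is odd.
\end{thm}

Our tools require linear degree, so we make no progress on Conjecture~\ref{conj} when $\Delta$ is much smaller than $n$. The substance of Theorem~\ref{thm:main} lies in regular graphs of odd degree.

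\begin{thm}\label{thm:odd}
For every $\alpha>0$, there is $n_0\in\mathbb{N}$ such that every $(2k-1)$-regular graph on $n\geq n_0$ vertices with $k\geq\alpha n$ can be decomposed into $k$ linear forests.
\end{thm}

Such a decomposition leaves no room to spare: each vertex must have degree one in one forest and degree two in all the others. For $K_{2k}$, it is a decomposition into Hamilton paths. In general, one of the forests has at most $n/(2k)$ components, so Theorem~\ref{thm:odd} also strengthens, for odd degrees, the bound of Gruslys and Letzter \cite{GL} on path partitions of dense regular graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil(\Delta+1)/2\rceil$ and $d=2k-1$, so $\Delta\leq d\leq n$. Add a set $W$ of $n+2$ new vertices and join each $v\in V(G)$ to $d-d_G(v)$ of them, running through $W$ cyclically. The deficiencies $d-d(w)$ of the vertices $w\in W$ then lie between $0$ and $n$, differ by at most one, and have an even sum. They are therefore the degrees of some graph on $W$. Adding this graph gives a $d$-regular graph on $2n+2$ vertices which contains $G$. Now apply Theorem~\ref{thm:odd} with $\alpha/5$ in place of $\alpha$.
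\end{proof}

\subsection{Feasible systems and prescribed paths}

Our approach comes from Granet's proof \cite{Granet} of Jackson's conjecture on regular bipartite tournaments. When such a tournament fails to expand, all but a few of its edges follow a blown-up $4$-cycle. Granet first distributes the remaining edges into small balanced linear forests, called \emph{feasible systems}, one for each Hamilton cycle to be built. Some of these are localised so that they are compatible with an absorber. Each system is then extended using the expanding pairs of the blow-up. Related systems, and the use of fictive edges, appear in the earlier work of Csaba, K\"uhn, Lo, Osthus, and Treglown \cite{CKLOT}.

We carry out this plan in an arbitrary dense regular graph. Its coarse structure is described by a variant of the robust partitions of K\"uhn, Lo, Osthus, and Staden \cite{KLOS}. Two further ingredients are needed. One is a way to distribute the edges which violate this structure, using the few available path endpoints to correct imbalances. The other is an exact Hamilton decomposition theorem in which \emph{every} cycle contains a prescribed path (Theorem~\ref{thm:exact}).

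\subsection{Organisation}

Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:notation}--\ref{sec:tools} contain notation, preliminary lemmas, and the decomposition results that we quote. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. In Section~\ref{sec:structure}, we describe the structure of a counterexample to Theorem~\ref{thm:odd}, and in Section~\ref{sec:bad} we decompose the edges which violate it. Section~\ref{sec:final} completes the proof.

\section{Proof overview}\label{sec:overview}

Let $G$ be $(2k-1)$-regular and obtain $G^+$ by adding a vertex $z$ adjacent to all of $V(G)$. We aim to colour the edges of $G^+$ with $k$ colours so that each vertex of $G$ has degree two in each colour and every monochromatic cycle contains $z$. Deleting $z$ then leaves $k$ linear forests.

\subsection{Decomposing the bad edges}

Apart from $o(n)$ exceptional vertices and $o(n^2)$ \emph{bad} edges, $G$ is a disjoint union of expanding \emph{blocks}, some of which are bipartite. We colour the bad edges first, and there are three obstacles.

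First, we must avoid monochromatic cycles. To do so, we orient the bad edges acyclically and allow each vertex at most one inedge and one outedge of each colour. Second, each colour must meet the two sides of a bipartite block equally often. A flow argument achieves this up to a bounded error, and a bipartite block has enough edges to $z$ to cancel these errors. Third, each colour must connect each block to $z$. This normally uses at most two of the edges between the block and $z$, which is too many if the block has fewer than $2k$ vertices. However, such a block sends edges to the rest of the graph, and each of these can be made to save an edge to $z$.

\subsection{Completing the colouring inside a block}

After adding some short paths, it remains to decompose each block into $k$ paths with prescribed endpoints and vertex sets. Known results do this approximately, or exactly when nothing is prescribed. To combine them, we split the block into two halves $U_1$ and $U_2$. We arrange in advance that a small proportion of the colours have all their prescribed vertices in $U_1$, and likewise for $U_2$. The other colours are completed by an approximate decomposition, and a few of the localised colours pick up the leftover edges between the halves. Finally, the leftover in $U_1$ is decomposed exactly among colours which prescribe nothing in $U_1$, and similarly for $U_2$.

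\section{Notation}\label{sec:notation}

Graphs are simple. Digraphs have no loops and at most one edge in each direction between two vertices, and their paths and cycles are directed. We identify a linear forest with its edge set, so it has no isolated vertices. The minimum and maximum semidegree of a digraph $D$ are $\delta^0(D)$ and $\Delta^0(D)$. For $S,T\subseteq V(D)$, not necessarily disjoint, $e_D(S,T)$ is the number of pairs $(u,v)\in S\times T$ with $uv\in E(D)$. We use the same notation for graphs, where inneighbours and outneighbours are simply neighbours. A \emph{fictive} edge is an auxiliary edge, regarded as distinct from any real edge with the same ends.

We write $[k]=\{1,\dots,k\}$, and $a=b\pm c$ means $|a-b|\leq c$. Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left, each being positive and sufficiently small in terms of those to its right. Unless we say otherwise, statements which hold with high probability follow from the Chernoff--Hoeffding bounds for sums of independent bounded variables and for hypergeometric variables (see \cite{JLR}), together with a union bound.

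\section{Preliminaries}\label{sec:prelim}

\subsection{Expanding blocks}

The following definition lets us treat bipartite and non-bipartite expanders together.

\begin{definition}[Block]
A graph or digraph $D$ is a \emph{block} with \emph{sides} $P$ and $\bP$ if either $P=\bP=V(D)$, or $P$ and $\bP$ partition $V(D)$ into sets of equal size and every edge has an end in each. In the latter case, the block is \emph{bipartite}. Its \emph{width} is $m=|P|$. If $Q$ is one side, then $\bQ$ is the other. A set of fictive edges \emph{fits} $D$ if each of them has one end in $P$ and the other in $\bP$. The block is \emph{$\nu$-expanding} if
\begin{equation}\label{eq:exp}
e_D(S,T)\geq\nu m\min\{|S|,|T|\}
\end{equation}
whenever $Q$ is a side, $S\subseteq Q$, $T\subseteq\bQ$, and $|S|+|T|\geq(1-\nu)m$.
\end{definition}

This property is preserved by adding edges between the sides and by decreasing $\nu$.

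\begin{fact}\label{fact:basic}
Let $D$ be a block of width $m$.
\begin{enumerate}[\rm(i)]
\item If $D$ is $\nu$-expanding, then $\delta^0(D)\geq\nu m$, and deleting at most $\nu m/2$ inedges and at most $\nu m/2$ outedges at each vertex leaves a $\nu/2$-expanding block.
\item If $\delta^0(D)\geq3\beta m$ and $\nu\leq\beta$, then \eqref{eq:exp} holds for all $S,T$ as above with $\min\{|S|,|T|\}\leq\beta m$.
\item If $D$ is an undirected $\nu$-expanding block on $V$, then $e_D(S,V\setminus S)\geq\frac{\nu m}{2}\min\{|S|,|V\setminus S|\}$ for all $S\subseteq V$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is immediate from the definition. For (ii), suppose that $|S|\leq\beta m$, the other case being symmetric. Then $|\bQ\setminus T|\leq2\beta m$, so each vertex of $S$ has at least $\beta m$ outneighbours in $T$. Part (iii) is immediate if $P=\bP$. Otherwise, we may assume that $|S|\leq m$ and $|S\cap P|\geq|S\cap\bP|$, and we apply \eqref{eq:exp} to $S\cap P$ and $\bP\setminus S$.
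\end{proof}

\begin{lm}\label{lm:inherit}
Let $1/m\ll\xi\ll p,\nu\leq1$ and let $D$ be a $\nu$-expanding block of width $m$. Let $D'$ be a block with the same sides such that $\delta^0(D')\geq p\nu m/2$ and $e_{D'}(S,T)\geq p\,e_D(S,T)-\xi m^2$ for all $S,T$. Then $D'$ is $p\nu/6$-expanding. In particular, this holds with high probability if $D'$ is obtained by keeping each edge of $D$ independently with probability $p$.
\end{lm}

\begin{proof}
Let $\beta=p\nu/6$, let $S,T$ be as in the definition of $\beta$-expansion, and let $s=\min\{|S|,|T|\}$. If $s\leq\beta m$, then Fact~\ref{fact:basic}(ii) applies. Otherwise, $e_{D'}(S,T)\geq6\beta ms-\xi m^2\geq\beta ms$.
\end{proof}

To obtain a \emph{random halving} of a block, fix a bijection $\sigma\colon P\to\bP$, which is the identity if $P=\bP$. Then put each set $\{v,\sigma(v)\}$ into $U_1$ or $U_2$ by an independent fair coin toss.

\begin{lm}\label{lm:halving}
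Fix $\nu>0$ and let $U_1,U_2$ be a random halving of an undirected $\nu$-expanding block $H$ of width $m$. With high probability, $H[U_1]$ and $H[U_2]$ are $\nu/10$-expanding blocks of width $m/2\pm m^{2/3}$.
\end{lm}

\begin{proof}
Let $\xi\ll\nu$. The weak regularity lemma of Frieze and Kannan \cite{FK} gives a partition of $V(H)$ into a bounded number of sets $V_a$, and numbers $d_{ab}\in[0,1]$, such that
\[e_H(S,T)=\sum_{a,b}d_{ab}|S\cap V_a||T\cap V_b|\pm\xi m^2\qquad\text{for all }S,T\subseteq V(H).\]
By refining, we may assume that each $V_a$ lies in a side. With high probability, the width $m'$ of $H[U_j]$ is as claimed, $|U_j\cap V_a|=|V_a|/2\pm m^{2/3}$ for all $a$, and $\delta(H[U_j])\geq\nu m/3\geq\nu m'/2$.

Let $S\subseteq Q\cap U_j$ and $T\subseteq\bQ\cap U_j$ satisfy $|S|+|T|\geq(1-\nu/10)m'$, and let $s=\min\{|S|,|T|\}$. By Fact~\ref{fact:basic}(ii), we may assume that $s\geq\nu m'/6$. Choose $S'\subseteq Q$ with $|S'\cap V_a|=\min\{2|S\cap V_a|,|V_a|\}$ for all $a$, and define $T'$ likewise. Then $|S'|+|T'|\geq2|S|+2|T|-o(m)\geq(1-\nu)m$. Hence
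\[e_H(S,T)\geq e_H(S',T')/4-2\xi m^2\geq\nu ms/4-2\xi m^2\geq\nu m's/10.\qedhere\]
\end{proof}

\begin{lm}[Linking pairs of vertices]\label{lm:link}
Let $1/m\ll\eps\ll\nu\leq1$ and $\ell\leq m$. Let $D$ be a $\nu$-expanding block of width $m$. For each $c\in[\ell]$, let $Z_c\subseteq V(D)$ have size at most $\eps m$ and let $\Pi_c$ be a set of disjoint ordered pairs of distinct vertices of $Z_c$. Suppose that no vertex occurs in more than $\eps m$ of the $\Pi_c$. Then $D$ contains edge-disjoint paths of length at most $6/\nu$, one from $a$ to $b$ for each $c$ and each $(a,b)\in\Pi_c$, such that
\begin{enumerate}[\rm(i)]
\item the paths for $\Pi_c$ are vertex-disjoint and have no internal vertex in $Z_c$;
\item each vertex lies on at most $2\sqrt{\eps}m$ paths.
\end{enumerate}
\end{lm}

\begin{proof}
We choose the paths one at a time. Suppose that $(a,b)\in\Pi_c$ is next. Let $X$ consist of $Z_c$, the vertices on earlier paths for $\Pi_c$, and the vertices which are already internal to $\lfloor\sqrt{\eps}m\rfloor$ paths. There are at most $\eps m^2$ pairs in total, so $|X|\leq\eps m+6\eps m/\nu+7\sqrt{\eps}m/\nu\leq\nu m/8$. The unused edges form a $\nu/2$-expanding block, in which we now work.

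By \eqref{eq:exp}, every non-empty subset $S$ of a side satisfies $|N^+(S)|\geq\min\{|S|+\nu m/2,m\}$. Let $S_0=\{a\}$ and $S_{i+1}=N^+(S_i)\setminus X$. Then $|S_i|\geq(1-\nu/8)m$ for all $i\geq3/\nu$. As $b$ has at least $\nu m/2$ inneighbours, all in one side, $S_i$ contains one of them for some $i\leq\lceil3/\nu\rceil+1$. This gives a path from $a$ to $b$ of length at most $6/\nu$ with no internal vertex in $X$.
\end{proof}

\subsection{Matchings, orientations, and colourings}

We use Hall's theorem in the following form.

\begin{fact}\label{fact:Hall}
A bipartite graph with classes of size $N$ and minimum degree at least $N/2$ has a perfect matching.
\end{fact}

\begin{thm}[Hakimi \cite{Hakimi}]\label{thm:Hakimi}
Let $Z$ be a graph on $V$ and let $b\colon V\to\mathbb{Z}$ satisfy $b(v)\equiv d_Z(v)\pmod2$ for all $v$. If $|\sum_{v\in S}b(v)|\leq e_Z(S,V\setminus S)$ for all $S\subseteq V$, then $Z$ has an orientation with $d^+(v)-d^-(v)=b(v)$ for all $v$.
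\end{thm}

Let $B$ be a digraph and $\cP$ be a partition of $V(B)$. A decomposition of $B$ into subdigraphs is \emph{equitable} if they all have maximum semidegree at most one and, for each $P\in\cP$, their numbers of edges starting in $P$ differ by at most one, as do their numbers of edges ending in $P$. The next lemma is a special case of a rounding lemma of Nash-Williams \cite{NW}.

\begin{lm}\label{lm:equitable}
If $\Delta^0(B)\leq s$, then $B$ has an equitable decomposition into $s$ subdigraphs.
\end{lm}

\begin{proof}
Form a network with a source, a sink, nodes $P^\pm$ for $P\in\cP$, and nodes $v^\pm$ for $v\in V(B)$. For each edge $uv$ with $u\in P$ and $v\in Q$, send flow $1/s$ from the source through $P^+,u^+,v^-,Q^-$ to the sink. By flow integrality, we can round the value on each arc up or down to obtain an integral flow. This selects $B_1\subseteq B$ with $\Delta^0(B_1)\leq1$ and $\Delta^0(B\setminus B_1)\leq s-1$. If $a$ edges of $B$ start in $P$, then the number $a_1$ of those in $B_1$ is $\lfloor a/s\rfloor$ or $\lceil a/s\rceil$. For $s>1$, the ratio $(a-a_1)/(s-1)$ also lies between these two integers. The same holds for edges ending in $P$, so we are done by induction.
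\end{proof}

\section{Main tools}\label{sec:tools}

Given a digraph $D$ and $S\subseteq V(D)$, let $RN^+_\nu(S)$ be the set of vertices with at least $\nu|V(D)|$ inneighbours in $S$. A directed block of width $m$ is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN^+_\nu(S)|\geq|S|+\nu m$ for every subset $S$ of a side with $\tau m\leq|S|\leq(1-\tau)m$. For bipartite blocks, this is the bipartite robust outexpansion of \cite{Granet}.

The non-bipartite case of the first result is due to K\"uhn and Osthus \cite{KO}, and the bipartite case to Granet \cite[Theorem 1.6]{Granet}.

\begin{thm}[Exact decomposition]\label{thm:KO}
For every $\delta>0$, there is $\tau>0$ such that the following holds for all $\nu>0$ and all sufficiently large $m$. If a directed block of width $m$ is a robust $(\nu,\tau)$-outexpander and is regular of degree at least $\delta m$, then it has a Hamilton decomposition.
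\end{thm}

The non-bipartite case of the second is due to Gir\~ao, Granet, K\"uhn, Lo, and Osthus \cite{GGKLO} (see \cite[Theorem 6.1]{Granet}), and the bipartite case is \cite[Corollary 6.3]{Granet}.

\begin{thm}[Approximate decomposition]\label{thm:approx}
Let $1/m\ll\tau\ll\delta\leq1$ and $1/m\ll\eps\ll\eta,\nu\leq1$. Let $D$ be a directed block of width $m$ which is a robust $(\nu,\tau)$-outexpander with all in- and outdegrees $(\delta\pm\eps)m$. Let $\ell\leq(\delta-\eta)m$ and let $F_1,\dots,F_\ell$ be fictive directed linear forests which fit $D$. Suppose that each has at most $\eps m$ edges and that no vertex lies in more than $\eps m$ of them. Then there are edge-disjoint $D_1,\dots,D_\ell\subseteq D$ such that each $D_c\cup F_c$ is a Hamilton cycle on $V(D)$.
\end{thm}

By the next fact, we may choose $\tau$ as small as we like. Hence both theorems hold with ``$\nu$-expanding'' in place of ``robust $(\nu,\tau)$-outexpander'', and we will use them in this form.

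\begin{fact}
A $\nu$-expanding directed block is a robust $(\nu\tau/8,\tau)$-outexpander for all $0<\tau<1$.
\end{fact}

\begin{proof}
Let $\nu'=\nu\tau/8$ and suppose that $S\subseteq Q$ violates the condition. Then $T=\bQ\setminus RN^+_{\nu'}(S)$ satisfies $|S|+|T|\geq(1-\nu')m$ and $|T|\geq\tau m/2$. So \eqref{eq:exp} gives $e(S,T)\geq4\nu'm^2$, whereas $e(S,T)\leq2\nu'm^2$ by the definition of $T$.
\end{proof}

\section{Hamilton decompositions with prescribed paths}\label{sec:exact}

We now show that a path can be prescribed in every cycle of a Hamilton decomposition, provided that a small proportion of the paths are localised.

\begin{thm}\label{thm:exact}
Let $1/m\ll\eps\ll\gamma\ll\nu\leq1$. Let $H$ be an undirected $\nu$-expanding block of width $m$ with sides $P,\bP$. Let $U_1,U_2$ partition $V(H)$ and let $J_1,\dots,J_k$ be fictive paths which fit $H$. Suppose that the following hold.
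\begin{enumerate}[\rm(i)]
\item For each $j\in[2]$, $H[U_j]$ is a $\nu$-expanding block of width at least $m/3$ with sides $P\cap U_j$ and $\bP\cap U_j$, and each vertex of $H$ has $k\pm\eps m$ neighbours in $U_j$.
\item $1\leq e(J_c)\leq\eps m$ for all $c$, and no vertex lies on more than $\eps m$ of the paths.
\item $d_H(v)+\sum_cd_{J_c}(v)=2k$ for all $v\in V(H)$.
\item For each $j\in[2]$, at least $\gamma m$ of the paths have all their vertices in $U_j$.
\end{enumerate}
Then $H$ has a decomposition $H_1,\dots,H_k$ such that each $H_c\cup J_c$ is a Hamilton cycle on $V(H)$.
\end{thm}

\begin{proof}
Note that $\nu m/2\leq k\leq m$. Choose constants with $\eps\ll\eps'\ll\eta\ll\zeta\ll\nu'\ll\gamma$. We refer to the indices $c\in[k]$ as colours.

Fix $x_1\in P\cap U_1$ and $x_2\in P\cap U_2$. If $x_1x_2\in E(H)$, move this edge from $H$ into some $J_c$ which avoids $x_1$ and $x_2$. After halving $\nu$ and doubling $\eps$, we may thus assume that $x_1x_2\notin E(H)$, at the price that one $J_c$ may have two components. Let $r=\lfloor\gamma m/2\rfloor$. By (ii) and (iv), there are disjoint sets $C_1,C_2$ of $r$ colours each such that $V(J_c)\subseteq U_j\setminus\{x_j\}$ for $c\in C_j$.

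\step{1}{Orienting $H$}
Orient each $J_c$ as a directed linear forest. We seek an orientation $D$ of $H$ with
\begin{equation}\label{eq:degk}
d_D^+(v)+\sum_cd^+_{J_c}(v)=k=d_D^-(v)+\sum_cd^-_{J_c}(v)\qquad\text{for all }v.
\end{equation}
Put each edge of $H$ into a graph $Z$ independently with probability $\sqrt{\eps}$, and orient all other edges independently and uniformly at random to obtain $D^*$. With high probability, the following hold.
\begin{itemize}
\item $Z$ is $\sqrt{\eps}\nu/6$-expanding (by Lemma~\ref{lm:inherit}) and $\Delta(Z)\leq2\sqrt{\eps}m$.
\item In $D^*$, each vertex $v$ has $k/2\pm2\sqrt{\eps}m$ outneighbours and $k/2\pm2\sqrt{\eps}m$ inneighbours in each $U_j$, and $|d^+_{D^*}(v)-d^-_{D^*}(v)|\leq\eps m$.
\item $e_{D^*}(S,T)\geq e_H(S,T)/2-2\sqrt{\eps}m^2$ for all $S,T$.
\end{itemize}
By (iii), we obtain \eqref{eq:degk} if we orient $Z$ so that $d^+(v)-d^-(v)$ equals
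\[b(v)=\sum_c\bigl(d^-_{J_c}(v)-d^+_{J_c}(v)\bigr)-\bigl(d^+_{D^*}(v)-d^-_{D^*}(v)\bigr).\]
We have $\sum_vb(v)=0$ and $|b(v)|\leq2\eps m$, and (iii) gives $b(v)\equiv d_Z(v)\pmod2$. Therefore, Fact~\ref{fact:basic}(iii) and Theorem~\ref{thm:Hakimi} provide this orientation of $Z$, and hence $D$.

\step{2}{Exchanging inedges}
Obtain $\tD$ from $D$ by replacing each edge $ux_1$ by $ux_2$ and each edge $ux_2$ by $ux_1$. We identify the edges of $\tD$ with those of $D$ in this way. As $x_1$ and $x_2$ are non-adjacent and lie in the same side, $\tD$ is a block with no loops and no edge between $x_1$ and $x_2$. The purpose of $\tD$ is the following property, valid for $c\in C_1\cup C_2$.
\begin{enumerate}[$(\ast)$]
\item Suppose that a set of edges of $\tD$ forms with $J_c$ two vertex-disjoint cycles which cover $V(H)$, one through $x_1$ and the other through $x_2$. Then the corresponding edges of $D$ form a Hamilton cycle with $J_c$.
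\end{enumerate}
In $\tD$, each vertex has $k/2\pm\eps'm$ outneighbours and $k/2\pm\eps'm$ inneighbours in each $U_j$. By Lemma~\ref{lm:inherit} with $p=1/2$, the blocks $D$, $\tD[U_1]$, and $\tD[U_2]$ are $\nu/12$-expanding. Call an edge of $\tD$ \emph{crossing} if it has an end in each of $U_1$ and $U_2$.

\step{3}{Completing the colours outside $C_1\cup C_2$}
Independently, put each edge of $\tD[U_j]$ into $R_j$ with probability $3r/k$, into $A_j$ with probability $(r-2\eta m)/k$, and otherwise into neither. Put each crossing edge into $L_0$ with probability $\eta m/k$. With high probability, $R_j$ and $A_j$ are $\nu'$-expanding blocks on $U_j$, and all in- and outdegrees in $R_j$, $A_j$, and $L_0$ are, respectively,
\[3r/2\pm\eps'm,\qquad r/2-\eta m\pm\eps'm,\qquad\text{and}\qquad\eta m/2\pm\eps'm.\]
Delete all these edges from $D$. The remaining block is $\nu/24$-expanding and its in- and outdegrees are $k-2r+\eta m/2\pm4\eps'm$. Apply Theorem~\ref{thm:approx} to it to extend each of the $k-2r$ forests $J_c$ with $c\notin C_1\cup C_2$ to a Hamilton cycle.

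Let $D'\subseteq\tD$ consist of all edges not used in these cycles. From now on we work in $D'$. Since no $J_c$ with $c\in C_1\cup C_2$ contains $x_1$ or $x_2$, \eqref{eq:degk} gives
\begin{equation}\label{eq:deg2r}
d^+_{D'}(v)+\sum_{c\in C_1\cup C_2}d^+_{J_c}(v)=2r=d^-_{D'}(v)+\sum_{c\in C_1\cup C_2}d^-_{J_c}(v)\qquad\text{for all }v.
\end{equation}
The crossing edges of $D'$ form a digraph $L\supseteq L_0$. As $D'$ contains $R_j$ and $A_j$, we have $\Delta^0(L)\leq2\eta m$.

\step{4}{Covering the crossing edges}
Let $Q$ be a side. We have $|Q\cap U_1|=|\bQ\cap U_1|$, and each $J_c$ with $c\in C_1\cup C_2$ fits $H$ and lies within one half. So by \eqref{eq:deg2r}, the number of edges of $D'$ starting in $Q\cap U_1$ equals the number ending in $\bQ\cap U_1$. Hence $L$ has as many edges from $Q\cap U_1$ to $U_2$ as from $Q\cap U_2$ to $U_1$. Since $L\supseteq L_0$, this number is at least $\eta m^2/10$.

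Say that two edges conflict if they share a vertex or together contain both $x_1$ and $x_2$. An edge of $L$ conflicts with at most $16\eta m$ others. By Fact~\ref{fact:Hall}, we can therefore partition $E(L)$ into \emph{couples}, each consisting of two non-conflicting edges which start in the same side and cross in opposite directions.

Fix $C_j'\subseteq C_j$ of size $r'=\lceil\sqrt{\eta}m\rceil$. Consider the couples in turn. Choose $j$ such that the current couple avoids $x_j$, and give it a colour $c\in C_j'$ so that it is vertex-disjoint from $J_c$ and from the earlier couples of colour $c$, and so that no colour receives more than $\eta^{1/3}m$ couples. There are at most $4\eta m^2$ couples, so at most $4(\eps m+4\eta m)+5\eta^{2/3}m<r'$ colours are excluded at any time.

A couple of colour $c\in C_j'$ consists of an edge $ab$ entering $U_j$ and an edge $a'b'$ leaving $U_j$, where $a,a'\in Q$ and $b,b'\in\bQ$ for some side $Q$. We join $b$ to $a'$ by a path in $R_j$, which we call a \emph{link}. To do so, apply Lemma~\ref{lm:link} to $R_j$ with $\eta^{1/4}$ and $\nu'$ in place of $\eps$ and $\nu$, letting $Z_c$ consist of $x_j$, $V(J_c)$, and the vertices to be joined. Each couple is now part of a path from $a$ to $b'$ whose internal vertices are those of its link.

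For $c\in C_j'$, let $M_c$ be the fictive matching on $U_{3-j}$ formed by the edges $ab'$ arising from the couples of colour $c$. Let $J_c'$ be obtained from $J_c$ by subdividing one edge with all the vertices of the links of colour $c$. If $H$ is bipartite, each link has equally many vertices in each side, so we can order these vertices so that $J_c'$ fits $H$. Note that $M_c$ fits $H$ too. For $c\in C_j\setminus C_j'$, let $J_c'=J_c$.

\step{5}{Approximate decomposition of each half}
Let $j\in[2]$. After deleting the edges of the links, $R_j$ is $\nu'/2$-expanding with in- and outdegrees $3r/2\pm\zeta m$. Consider the $r+r'\leq5r/4$ forests $J_c'$ for $c\in C_j$ and $M_c$ for $c\in C_{3-j}'$. Each has at most $\zeta m$ edges, and each vertex lies in at most $\zeta m$ of them. By Theorem~\ref{thm:approx}, we can extend them to Hamilton cycles on $U_j$ using disjoint sets of unused edges of $R_j$.

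Each colour $c\in C_j'$ now has one such cycle in each half. Replace $J_c'$ by $J_c$, and replace each edge of $M_c$ by the path it represents. This gives two vertex-disjoint cycles which cover $V(H)$. They separate $x_1$ from $x_2$, since the links of colour $c$ avoid $x_j$. By $(\ast)$, the colour $c$ is complete. Each colour $c\in C_j\setminus C_j'$ has a Hamilton cycle on $U_j$ containing $J_c$, and no edges at $U_{3-j}$.

\step{6}{Decomposing the leftovers}
All crossing edges have been used. At each $v\in U_j$, exactly $r+r'$ colours in $C_1\cup C_2$ have an outedge and an inedge, counting the edges of the $J_c$. By \eqref{eq:deg2r}, the unused edges in $U_j$ thus form an $(r-r')$-regular block. It contains $A_j$, so it is $\nu'$-expanding and has a Hamilton decomposition by Theorem~\ref{thm:KO}. Give one of its cycles to each of the $r-r'$ colours in $C_{3-j}\setminus C_{3-j}'$. By $(\ast)$, this completes the remaining colours, and every edge has been used exactly once.
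\end{proof}

\section{The structure of a counterexample}\label{sec:structure}

For the rest of the paper, we suppose that Theorem~\ref{thm:odd} fails for some $\alpha>0$. Then there is a sequence of $(2k-1)$-regular graphs $G$ on $n$ vertices with $n\to\infty$, $k\geq\alpha n$, and $\la(G)>k$. Asymptotic notation refers to this sequence and is uniform over all vertices and colours. We pass to subsequences freely and assume that $n$ is large.

The following lemma is a version of the robust partition theorem of \cite{KLOS}. We include a proof since our notion of expansion differs from theirs.

\begin{lm}\label{lm:structure}
After passing to a subsequence, there are a constant $\nu>0$, a partition $\cP$ of $V(G)$ into at most $1/\alpha$ classes, an involution $P\mapsto\bP$ of $\cP$, and a set $V_0$ of $o(n)$ vertices such that the following hold for all $P\in\cP$, where $P^\circ=P\setminus V_0$.
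\begin{enumerate}[\rm(S1)]
\item The edges joining $P^\circ$ to $\bP^\circ$ form a $\nu$-expanding block $H_P=H_{\bP}$ with sides $P^\circ$ and $\bP^\circ$.
\item Each vertex of $P^\circ$ has $2k-o(n)$ neighbours in $\bP^\circ$. In particular, $|P^\circ|=|\bP^\circ|\geq2k-o(n)$.
\item Each vertex of $P$ has at least $\alpha k$ neighbours in $\bP^\circ$.
\end{enumerate}
\end{lm}

\begin{proof}
Consider partitions $\cP$ with an involution, defined along some subsequence, such that all classes have size $\Omega(n)$ and all but $o(n^2)$ edges join some class $P$ to its \emph{partner} $\bP$. The trivial partition is an example. In any such partition, regularity gives $|P|=|\bP|+o(n)\geq2k-o(n)$, so there are at most $1/\alpha$ classes. Choose a subsequence and a partition with as many classes as possible.

Choose $\eps=o(1)$ so that only $o(n)$ vertices have more than $\eps n$ neighbours outside the partner of their class. Put these into $V_0$, along with $o(n)$ further vertices to make $|P^\circ|=|\bP^\circ|$ for all $P$. Then (S2) holds. Move each vertex of $V_0$ to a class $P$ which maximises its number of neighbours in $\bP^\circ$. This gives (S3).

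Suppose that (S1) fails for every constant $\nu$. Along a subsequence, there are then a class $P$ and sets $S\subseteq P^\circ$ and $T\subseteq\bP^\circ$ with $|S|+|T|\geq|P^\circ|-o(n)$ and $e_G(S,T)=o(n^2)$. By (S2) and Fact~\ref{fact:basic}(ii), they can be taken to have size $\Omega(n)$. Let $S'=\bP^\circ\setminus T$. Then $|S'|\leq|S|+o(n)$ and $e_G(S,V(G)\setminus S')=o(n^2)$. Since $G$ is regular, it follows that $|S'|=|S|+o(n)$ and $e_G(S',V(G)\setminus S)=o(n^2)$. In particular, $|P\setminus S|=|T|+o(n)=\Omega(n)$.

If $P\neq\bP$, replace $P$ and $\bP$ by the partners $S,S'$ and the partners $P\setminus S,\bP\setminus S'$. If $P=\bP$, split $P$ into four sets: $S\cap S'$ and $P\setminus(S\cup S')$ are their own partners, while $S\setminus S'$ and $S'\setminus S$ are partners of each other. In both cases, all but $o(n^2)$ edges still join partners. In the second case, we may assume that each of the four sets has size $\Omega(n)$ or $o(n)$, with partners behaving alike. At least two are large, since $S$ and $P\setminus S$ are, and we merge the small ones into a large class. Either way, the number of classes has increased, a contradiction.
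\end{proof}

\section{Decomposing the bad edges}\label{sec:bad}

Fix the objects given by Lemma~\ref{lm:structure}, a constant $\gamma\ll\alpha,\nu$, and $r=\lfloor\gamma k\rfloor$. The vertices in $V_0$ are \emph{exceptional} and the other vertices of $G$ are \emph{ordinary}. Let $G^+$ be obtained from $G$ by adding a vertex $z$ adjacent to all of $V(G)$. An edge of $G^+$ is
\begin{itemize}
\item \emph{good} if it joins some class $P$ to $\bP$ and has at least one ordinary end;
\item \emph{free} if it joins $z$ to an ordinary vertex;
\item \emph{bad} otherwise.
\end{itemize}
Let $B$ be the graph of bad edges. By (S2) and (S3), $z$ and the ordinary vertices have degree $o(n)$ in $B$, while the exceptional vertices have degree at most $(2-\alpha)k$. In particular, $e(B)=o(n^2)$.

For each class with $P=\bP$, choose $u_P\in P^\circ$. By (S2), we may take these vertices to be pairwise non-adjacent. The \emph{special edges of $P$} are the edges from $u_P$ to $V(G)\setminus P$ and the edges from $z$ to $P\cap V_0$. Their number is at least
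\begin{equation}\label{eq:special}
(2k-1)-(|P|-1)+|P\cap V_0|=2k-|P^\circ|.
\end{equation}
All special edges are bad, none is special for two classes, and their total number $q$ is $o(n)$.

The linear forests in the next lemma play the role of Granet's feasible systems.

\begin{lm}\label{lm:bad}
There are a partition $U_1,U_2$ of the ordinary vertices, a decomposition of $B$ into linear forests $B_1,\dots,B_k$ with $o(n)$ edges each, and disjoint sets $C_1,C_2\subseteq[k]$ of size $r$ such that the following hold.
\begin{enumerate}[\rm(B1)]
\item Each $H_P[U_j\cap V(H_P)]$ is a $\nu/10$-expanding block of width $|P^\circ|/2+o(n)$. Each $v\in P$ has half of its neighbours in $\bP^\circ$ in $U_j$, up to an error of $o(n)$.
\item If $c\in C_j$, then all ordinary vertices of $B_c$ lie in $U_j$.
\item Each special edge is a component of some $B_c$ with $c\notin C_1\cup C_2$, and no $B_c$ contains two special edges.
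\item Let $P\neq\bP$ and define
\[\lambda_c=\sum_{v\in P}d_{B_c}(v)-\sum_{v\in\bP}d_{B_c}(v)-2(|P|-|\bP|).\]
Then $\sum_c\lambda_c=0$, $|\lambda_c|\leq15$ for all $c$, and
\[\sum_c\max\{\lambda_c,0\}+|\{c:\lambda_c=0\}|\leq3k/2+o(n).\]
\end{enumerate}
\end{lm}

\begin{proof}
We proceed in four steps.

\step{1}{Orienting the bad edges}
Order $V(G^+)$ with the ordinary vertices first, and give each vertex an independent random sign. Direct each bad edge away from its earlier end if that end is positive, and towards it otherwise. The first vertex of any cycle has two outedges or two inedges on it, so there is no directed cycle. Hence every subdigraph of maximum semidegree at most one is a linear forest.

The edges joining an exceptional vertex to ordinary vertices are oriented independently, and it has only $o(n)$ other edges. We may therefore fix an outcome with
\begin{equation}\label{eq:slack}
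\Delta^0(B)\leq(1-\alpha/3)k.
\end{equation}

\step{2}{Choosing the localised edges}
Let $B'$ be $B$ without the special edges. The sets $P^\circ$, $P\cap V_0$, and $\{z\}$ partition $V(G^+)$. The \emph{type} of an edge of $B'$ is the ordered pair of these sets containing its starting and ending points, so there are $O(1)$ types. Let $a_\theta$ be the number of edges of type $\theta$. Fix $\Delta^\circ=o(n)$ with $\Delta^\circ\geq1$ which bounds the degrees of the ordinary vertices in $B$. Call $\theta$ \emph{frequent} if $a_\theta\geq\sqrt{n\Delta^\circ}$. The other types contain $o(n)$ edges in total.

Obtain $U_1,U_2$ from independent random halvings of the blocks. An edge of $B'$ with an ordinary end is \emph{$j$-local} if all its ordinary ends lie in $U_j$. Each remaining edge is declared $1$-local or $2$-local by a separate coin toss. The two ends of a bad edge are never placed by the same coin. So an edge of type $\theta$ is $j$-local with probability $p_\theta$, where $p_\theta=1/4$ if both ends are ordinary and $p_\theta=1/2$ otherwise. The number of $j$-local edges of type $\theta$ has variance at most $4\Delta^\circ a_\theta$, which is $o(a_\theta^2)$ if $\theta$ is frequent.

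By Chebyshev's inequality, Lemma~\ref{lm:halving}, and the Chernoff--Hoeffding bound, we may fix an outcome such that
\begin{itemize}
\item (B1) holds;
\item each frequent type $\theta$ has $(1+o(1))p_\theta a_\theta$ edges which are $j$-local;
\item each vertex has half of its ordinary outneighbours in $B'$ in each $U_j$, up to an error of $o(n)$, and likewise for inneighbours.
\end{itemize}
For $j\in[2]$, form $B^j$ by choosing, for each frequent type $\theta$, a uniformly random set of exactly $\lfloor ra_\theta/k\rfloor$ of its $j$-local edges. A $j$-local edge with exactly one ordinary end is chosen with probability at most $(2+o(1))r/k$. So by \eqref{eq:slack}, the expected in- and outdegrees of an exceptional vertex in $B^j$ are at most $(1-\alpha/3)r+o(n)$. All other vertices have degree $o(n)$. Thus we may assume that $\Delta^0(B^j)\leq r$.

The digraphs $B^1$ and $B^2$ are edge-disjoint. Let $B^0=B'\setminus(B^1\cup B^2)$. By \eqref{eq:slack}, $\Delta^0(B^0)\leq k-2r-q$.

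\step{3}{Colouring}
We apply Lemma~\ref{lm:equitable} with respect to the partition $\cP\cup\{\{z\}\}$. First decompose $B^0$ equitably into $k-2r$ parts and assign a different part to each special edge. From each of these $q$ parts, remove the at most four edges which meet its special edge, and then add the special edge. This defines $q$ of the forests $B_c$, whose colours we call \emph{special}.

Let $B^3$ consist of all edges of $B^0$ which are not in these $q$ forests, and decompose it equitably into $k-2r-q$ parts. Finally, for $j\in[2]$, decompose $B^j$ equitably into $r$ parts and let $C_j$ be the set of their colours. We obtain $k$ linear forests, each with at most $e(B)/r+O(1)=o(n)$ edges. Properties (B2) and (B3) hold by construction.

\step{4}{Verifying (B4)}
For a set $E$ of edges, let $\phi(E)=\sum_{v\in P}d_E(v)-\sum_{v\in\bP}d_E(v)$. Each good edge contributes zero to $\phi$, and the free edges contribute $|P^\circ|-|\bP^\circ|=0$ in total. Thus $\phi(B)=\phi(G^+)=2k(|P|-|\bP|)$. Writing $\mu=\phi(B)/k$, we have $\lambda_c=\phi(B_c)-\mu$ and so $\sum_c\lambda_c=0$.

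In an equitable decomposition, the value of $\phi$ on a part is a signed sum of four counts, each of which takes at most two consecutive values. Such a count differs from its mean over the parts by less than $1$, and by at most $1/2$ on average. So $\phi$ differs from its mean by less than $4$, and by at most $2$ on average.

Edges of the same type contribute equally to $\phi$, so $\phi(B^j)=r\mu+o(n)$ for $j\in[2]$. Hence $\phi(B^0)=(k-2r)\mu+o(n)$. A special forest differs from a part of $B^0$ in at most five edges, each contributing at most $2$ in absolute value. So $|\lambda_c|\leq15$ for all special $c$. As $q=o(n)$, this gives $\phi(B^3)=(k-2r-q)\mu+o(n)$.

The mean of $\phi$ over the parts of each of $B^1$, $B^2$, and $B^3$ is therefore $\mu+o(1)$. As the $\lambda_c$ are integers, $|\lambda_c|\leq4$ for all non-special $c$. Moreover, $\sum_c|\lambda_c|\leq2k+o(n)$. Every integer $x$ with $|x|\leq4$ satisfies $|x|/2+\mathbf{1}_{x=0}\leq1+|x|/4$. Using $\sum_c\lambda_c=0$, we conclude that
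\[\sum_c\max\{\lambda_c,0\}+|\{c:\lambda_c=0\}|=\sum_c\Bigl(\frac{|\lambda_c|}{2}+\mathbf{1}_{\lambda_c=0}\Bigr)\leq k+\frac{2k}{4}+o(n).\qedhere\]
\end{proof}

\section{Completing the decomposition: proof of Theorem \ref{thm:odd}}\label{sec:final}

In Steps 1 and 2, we colour the good edges at $V_0$ and the free edges. In Step 3, we decide how each colour is to be connected within the blocks, and in Step 4 we apply Theorem~\ref{thm:exact}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Apply Lemma~\ref{lm:bad} and give the edges of $B_c$ colour $c$. Throughout Steps 1 and 2, each colour is used on at most $e(B_c)+2|V_0|+O(1)=o(n)$ edges, and each ordinary vertex $v$ meets at most $d_B(v)+|V_0|+1=o(n)$ coloured edges. This allows us to use the following claim.

\begin{claim}
Let $w\in V_0\cup\{z\}$ and let $X$ be a set of at least $\alpha k$ ordinary vertices which are joined to $w$ by uncoloured edges, with $|X\cap U_j|\geq\alpha k/3$ for $j\in[2]$. Let $f_1,\dots,f_k$ be integers between $0$ and $20/\alpha$ with sum $|X|$. Then the edges from $w$ to $X$ can be coloured so that exactly $f_c$ receive colour $c$ and, whenever $wx$ receives colour $c$, the vertex $x$ meets no other edge of colour $c$ and lies in $U_j$ if $c\in C_j$.
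\end{claim}

\begin{proof}[Proof of Claim]
Take $f_c$ copies of each colour $c$. At most $40r/\alpha\leq\alpha k/4$ copies belong to $C_1\cup C_2$, and we assign these greedily to distinct suitable vertices of $X$. At least $\alpha k/2$ copies remain, and equally many vertices. Each remaining copy is unsuitable for $o(n)$ vertices, and each vertex is unsuitable for $o(n)$ remaining copies. Now apply Fact~\ref{fact:Hall}.
\end{proof}

\step{1}{Covering the exceptional vertices}
Each $w\in V_0$ has degree $2k$ in $G^+$, so it meets exactly $\sum_c(2-d_{B_c}(w))$ good edges. By (S3) and (B1), we can colour these using the claim with $f_c=2-d_{B_c}(w)$. Do this for each $w\in V_0$ in turn. Every exceptional vertex now has degree two in every colour.

\step{2}{Colouring the free edges}
Let $s_c(P)$ be the sum of the degrees of the vertices of $P^\circ$ in colour $c$ after Step 1. We choose the number $f_c(P)$ of free edges at $P^\circ$ which will receive colour $c$.

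Suppose first that $P\neq\bP$ and let $\lambda_c$ be as in (B4). Good edges contribute equally to the degree sums of $P$ and $\bP$, and $|P|-|\bP|=|P\cap V_0|-|\bP\cap V_0|$. Hence $s_c(P)-s_c(\bP)=\lambda_c$. Let
\[f_c(P)=\max\{-\lambda_c,0\}+g_c\qquad\text{and}\qquad f_c(\bP)=\max\{\lambda_c,0\}+g_c,\]
where the $g_c$ are non-negative integers with sum $|P^\circ|-\sum_c\max\{\lambda_c,0\}$ and $g_c\geq1$ whenever $\lambda_c=0$. These exist by (B4), since $|P^\circ|\geq2k-o(n)$. We spread the surplus evenly over the colours.

Suppose next that $P=\bP$. Let $f_c(P)=1$ if $s_c(P)$ is odd. If $s_c(P)$ is even, let $f_c(P)=0$ when $c$ is the colour of a special edge of $P$, and $f_c(P)=2$ otherwise. By (B3) and \eqref{eq:special}, $\sum_cf_c(P)\leq|P^\circ|$. Moreover,
\[\sum_cf_c(P)\equiv\sum_cs_c(P)=\sum_{v\in P^\circ}\bigl(2k-1-d_{H_P}(v)\bigr)\equiv|P^\circ|\pmod2.\]
So we can increase the $f_c(P)$ in steps of two, spread evenly over the colours, until their sum is $|P^\circ|$.

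For every class $P$, we now have $\sum_cf_c(P)=|P^\circ|$ and $f_c(P)\leq20/\alpha$. Colour the free edges by applying the claim with $w=z$ and $X=P^\circ$ for each $P$ in turn. Let $F_c$ be the resulting graph of colour $c$. It is obtained from $B_c$ by adding pendant edges, so it is a forest in which only $z$ can have degree greater than two. The uncoloured edges are exactly those of the blocks. By the choice of the $f_c(P)$, the following hold.
\begin{enumerate}[(F1)]
\item If $P\neq\bP$, then $P^\circ$ and $\bP^\circ$ have the same degree sum in $F_c$. If $P=\bP$, then the degree sum of $P^\circ$ in $F_c$ is even.
\item $F_c$ contains a free edge at every block, except possibly at $H_P$ when $c$ is the colour of a special edge of $P$.
\item If $c\in C_j$, then all ordinary vertices of $F_c$ lie in $U_j$.
\end{enumerate}

\step{3}{Pairing the terminals}
Fix a colour $c$ and call the ordinary vertices of degree one in $F_c$ \emph{terminals}. Cutting $F_c$ at $z$ decomposes it into paths whose ends are terminals or $z$. Let $\Gamma_c$ be the multigraph with a node for each block and a node for $z$, in which each of these paths gives an edge, possibly a loop, between the nodes containing its ends. By (F1), each block has even degree in $\Gamma_c$, and therefore so does $z$.

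We claim that $\Gamma_c$ is connected. By (F2), all blocks are adjacent to $z$, except possibly for one block $H_P$ such that a special edge $e$ of $P$ has colour $c$. Recall that $e$ is a component of $B_c$. If $e=zv$ with $v\in P\cap V_0$, then Step 1 joined $v$ to a terminal in $P^\circ$, so $H_P$ is adjacent to $z$. Otherwise, $e=u_Pv$ with $v\in V(G)\setminus P$, and $u_P$ is a terminal. Either $v$ is a terminal, or Step 1 joined $v$ to a terminal by a good edge. In both cases this terminal lies outside $P$, so $H_P$ is adjacent to another block. Thus $\Gamma_c$ is connected.

Take an Euler tour of $\Gamma_c$. Its passages through a block divide the terminals of that block into pairs, and there is at least one such pair. In each block, call one of them the \emph{main pair} of colour $c$.

We join all the other pairs by paths within their blocks and colour these paths accordingly. For this, apply Lemma~\ref{lm:link} in each block $H_P$ with $Z_c=V(F_c)\cap V(H_P)$ and $\eps$ an arbitrarily small constant. We apply it first to the half of $H_P$ in $U_j$ for the colours in $C_j$, for $j\in[2]$, and then to the unused edges of $H_P$ for the remaining colours. Let $F_c'$ be the new graph of colour $c$. It still has $o(n)$ edges and satisfies (F1) and (F3), and each ordinary vertex still meets only $o(n)$ coloured edges.

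\step{4}{Decomposing the blocks}
Fix a block $H_P$ and let $H$ consist of its uncoloured edges. For each colour $c$, the only vertices of $H$ with degree one in $F_c'$ are those of the main pair $\{a_c,b_c\}$. Let $J_c$ be a fictive path from $a_c$ to $b_c$ whose internal vertices are precisely the vertices of $H$ with degree two in $F_c'$.

We can order these vertices so that $J_c$ fits $H$. Indeed, suppose that $P\neq\bP$. By (F1), if $a_c$ and $b_c$ lie in different sides, then the two sides contain equally many internal vertices. If they lie in the same side, then the other side contains exactly one more internal vertex than theirs does.

We now check the conditions of Theorem~\ref{thm:exact}, with $m=|P^\circ|$, with $\nu/20$ and $\alpha\gamma/2$ in place of $\nu$ and $\gamma$, and with a sufficiently small constant $\eps$. Since $H$ is obtained from $H_P$ by deleting $o(n)$ edges at each vertex, its expansion and condition (i) follow from (S1), (S2), (B1), and Fact~\ref{fact:basic}(i). Condition (ii) holds by Step 3. Each $v\in V(H)$ satisfies $d_{J_c}(v)=d_{F_c'}(v)$ and has degree $2k$ in $G^+$, which gives (iii). Finally, (iv) follows from (F3).

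Theorem~\ref{thm:exact} thus decomposes $H$ into $k$ paths, where the path of colour $c$ joins $a_c$ to $b_c$ and its internal vertices are exactly the vertices of $H$ outside $F_c'$. Do this in every block.

All edges of $G^+$ are now coloured, and each vertex of $G$ has degree two in each colour. Every pair of terminals from Step 3 has been joined by a path. Following the Euler tour of $\Gamma_c$, we see that the edges of colour $c$ form a connected graph containing $z$. A cycle of colour $c$ avoiding $z$ would be a whole component of this graph, which is impossible. Deleting $z$ therefore leaves a decomposition of $G$ into $k$ linear forests. This contradicts $\la(G)>k$.
\end{proof}

\end{document}
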